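\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\rb}{\bar\rho}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\begin{document}

\begin{center}
\Large\bf The $1/m_Q$ Expansion for Inclusive Semileptonic Decays:\\
Tree-Level Coefficients to All Orders
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The tree-level heavy mass expansion of the rate and the $q^2$ spectrum of
$B\to X_c\ell\bar\nu$, known so far through $1/m_b^5$, is obtained in closed
form to all orders. Every Wilson coefficient is a Taylor coefficient of one of
four elementary functions, and the number of operators needed grows only
quadratically with the order. We write out the rate through $1/m_b^6$ and
determine, to all orders, its logarithmic and power singularities in $m_c$.
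\end{abstract}

\section{Introduction}

The inclusive determination of $V_{cb}$ rests on the operator product expansion
(OPE), which turns the semileptonic width of a heavy hadron into a series in
$\Lambda_{QCD}/m_b$. The terms of order $1/m_b^2$ were found in \cite{early} and
are reviewed in \cite{review}. The tree-level series has since been extended one
order at a time, to $1/m_b^3$ \cite{GK}, $1/m_b^4$ \cite{DMT} and $1/m_b^5$
\cite{MTU}. The fifth order was corrected in \cite{MMV,Finauri}, and it is the
highest one used in the recent global analysis \cite{FMPV}. To our knowledge no
complete higher order has been calculated.

The obstacle is the number of operators. There are 9 at fourth order and 18 at
fifth order, and at sixth order the spin-independent ones alone number 24
\cite{GP}. Reparametrization invariance reduces this number for the total rate
and for the spectrum in the leptonic invariant mass $q^2$ \cite{MV,FMV}. These
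need 8 parameters through fourth order and 18 through fifth order \cite{MMV}.
Still, in the existing method one first classifies all operators of a given
dimension and then integrates over phase space, and both steps must be repeated
at each order.

Here we do the phase-space integral first, once for all orders. This is possible
because the denominator of the charm propagator is linear in five operators: the
four covariant derivatives and the squared Dirac operator. The OPE is therefore
a symmetrized version of an ordinary two-body phase-space integral, and only the
operators which actually occur are generated.

Several ingredients are old. The operator form of the propagator in an external
field goes back to \cite{Schwinger} and underlies the calculations of
\cite{DMT,MTU}. The use of reparametrization-invariant operators of full QCD is
due to \cite{MV}. Symmetrized functions of non-commuting operators are Weyl's
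functional calculus \cite{Anderson}, and related manipulations are familiar for
the heat kernel \cite{heat}. What is new is the resulting closed form of the
decay rate and its consequences.

In section 2 we derive the $q^2$ spectrum to all orders. In section 3 we
integrate it, compare with the known orders and give the $1/m_b^6$ terms.
Section 4 contains two consequences which hold at every order.

\section{The Operator Product Expansion at Tree Level}

We set $m_b=1$, $\rho=m_c^2$ and $\rb=1-\rho$, with $0<\rho<1$. The covariant
derivative is $P_\mu=iD_\mu=v_\mu+k_\mu$, where $v$ is the hadron velocity. A
term with $N$ factors of $k$ is of order $1/m_b^N$. We write
$\ev{X}=\langle B|\bar bXb|B\rangle/2M_B$, with the fields and states of full
QCD; any spin-averaged hadron may replace the $B$ meson. Further,
\begin{gather*}
F_{\mu\nu}=[P_\mu,P_\nu],\quad \nabla_\mu X=[P_\mu,X],\quad
J_\nu=\nabla^\mu F_{\mu\nu},\quad E_\mu=v^\alpha F_{\alpha\mu},\\
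\Sigma=\tfrac12\gamma^{\mu\nu}F_{\mu\nu},\qquad
H=\slashed P^2-1=P^2-1+\Sigma ,
\end{gather*}
where $\gamma^{\mu\nu\cdots}$ is an antisymmetrized product of Dirac matrices.
Since $\slashed Pb=b$ and total derivatives have no forward matrix elements,
\begin{equation}\label{eom}
\ev{\slashed PX}=\ev{X\slashed P}=\ev X,\qquad \ev{HX}=\ev{XH}=0 .
\end{equation}
Finally, we define $X^\circ=-\frac12\gamma^\nu X\gamma_\nu$. An odd Dirac matrix
has a one-$\gamma$ part and a three-$\gamma$ part. The operation $\circ$ keeps
the first and reverses the sign of the second.

\subsection{The Starting Point}

At tree level the hadronic tensor is the discontinuity of
\[
\ev{\gamma_\mu(1-\gamma_5)(\slashed Q-m_c)^{-1}\gamma_\nu(1-\gamma_5)},
\qquad Q=P-q,
\]
expanded in $k$ with the ordering of the derivatives retained \cite{MTU}. The
chiral vertices keep only the odd part $\slashed Q/(\slashed Q^2-\rho)$ of the
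propagator. Its denominator is
\[
\slashed Q^2-\rho=z+H-2q\cdot k,\qquad z=(v-q)^2-\rho .
\]
The discontinuity of the odd part is therefore
\begin{equation}\label{disc}
G=\slashed Q{\cal D}={\cal D}\slashed Q,\qquad
{\cal D}=\sum_{r=0}^\infty\frac{\delta_+^{(r)}(z)}{r!}\,(H-2q\cdot k)^r ,
\end{equation}
where the subscript $+$ selects positive charm energy. From
$z\delta^{(r)}=-r\delta^{(r-1)}$ one has $\slashed Q^2{\cal D}=\rho{\cal D}$.

For massless leptons, the lepton tensor integrated at fixed $q$ is proportional
to $q^\mu q^\nu-q^2g^{\mu\nu}$. The $\gamma_5$ term then drops out by parity.
With $s=q^2$ and $\Gamma_0=G_F^2m_b^5|V_{cb}|^2/192\pi^3$ the spectrum is
\begin{equation}\label{start}
\frac{1}{\Gamma_0}\frac{d\Gamma}{ds}=\frac8\pi\int d^4q\,\delta_+(q^2-s)\,
\ev{\slashed qG\slashed q+2sG^\circ}.
\end{equation}
By (\ref{eom}) each $\slashed q$ in the first term may be replaced by
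$1-\slashed Q$, so that
\begin{equation}\label{ward}
\ev{\slashed qG\slashed q}=(1+\rho)\ev G-2\rho\ev{\cal D}.
\end{equation}

\subsection{Symmetrized Products}

We associate commuting variables $h$ and $\kappa_\mu$ with the operators $H$ and
$k_\mu$. For a monomial in these variables, $\Sym$ denotes the average over all
orderings of the corresponding operators, e.g.\
$\Sym[h\kappa^2]=\frac13(Hk^2+k_\mu Hk^\mu+k^2H)$. It is extended linearly to
power series. By multilinearity, the same prescription applies to any product of
linear combinations of $h$ and $\kappa_\mu$. In particular,
\[
(H-2q\cdot k)^r=\Sym[(h-2q\cdot\kappa)^r].
\]
Hence (\ref{disc}) is the symmetrized Taylor series of
$\delta_+(z+h-2q\cdot\kappa)$. We put
\begin{equation}\label{vars}
p=v+\kappa,\qquad u=1+h-p^2,\qquad M=p^2=1+h-u,\qquad c=\rho-u .
\end{equation}
Then $z+h-2q\cdot\kappa=(p-q)^2-c$, and
\begin{equation}\label{key}
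{\cal D}=\Sym\left[\delta_+\big((p-q)^2-c\big)\right].
\end{equation}
This is the mass-shell condition for the decay of a free quark of squared mass
$M$ into one of squared mass $c$. The operation $\Sym$ is linear and independent
of $q$. Any integral over $q$ may thus be done for commuting variables and
expanded afterwards. We need only the two-body integrals
\begin{gather}
\frac2\pi\int d^4q\,\delta_+(q^2-s)\,\delta_+\big((p-q)^2-c\big)\,(1,\,q^\mu)
=(w_0,\;p^\mu w_1),\nonumber\\
w_0=\frac{\sqrt\lambda}{M},\qquad w_1=\frac{M+s-c}{2M}\,w_0,\qquad
\lambda=(M+c-s)^2-4Mc . \label{w}
\end{gather}
They are supported on $0\le s\le(\sqrt M-\sqrt c)^2$, and their derivatives are
understood as distributions in $s$.

\subsection{The $q^2$ Spectrum to All Orders}

For a function of $h$ and $u$, a subscript $jn$ will denote the coefficient of
$h^ju^n$ in its Taylor series. We define the local operators
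\begin{equation}\label{ops}
O_{jn}=\Sym[h^ju^n],\qquad
\Delta_{jn}=\tfrac12\{\slashed P,O_{jn}\}
-\tfrac12\{\gamma_\mu,\Sym[p^\mu h^ju^n]\}.
\end{equation}
They are polynomials in $P_\mu$ and $\gamma_\mu$ which do not contain $v$, so
reparametrization invariance is manifest. Their matrix elements form four
families,
\begin{equation}\label{fam}
S_{jn}=\ev{O_{jn}},\quad
T_{jn}=\tfrac12\ev{\{\slashed P,O_{jn}\}^\circ},\quad
S'_{jn}=\ev{\Delta_{jn}},\quad T'_{jn}=\ev{\Delta_{jn}^\circ}.
\end{equation}

We now write $G=\frac12\{\slashed P-\slashed q,{\cal D}\}$. The matrix
$\gamma_\mu$ in $\slashed q$ does not commute with $H$ and stays outside $\Sym$.
Equations (\ref{key}) and (\ref{w}) give
\begin{align*}
\frac2\pi\int d^4q\,\delta_+(q^2-s)\,{\cal D}&=\sum_{j,n}(w_0)_{jn}O_{jn},\\
\frac2\pi\int d^4q\,\delta_+(q^2-s)\,G&=\sum_{j,n}
\Big[(w_0-w_1)_{jn}\tfrac12\{\slashed P,O_{jn}\}+(w_1)_{jn}\Delta_{jn}\Big].
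\end{align*}
Inserting these into (\ref{start}) and (\ref{ward}) yields our main result,
\begin{equation}\label{main}
\frac1{\Gamma_0}\frac{d\Gamma}{ds}=\sum_{j,n\ge0}\Big[
{\cal C}^S_{jn}S_{jn}+{\cal C}^T_{jn}T_{jn}
+{\cal C}^{S'}_{jn}S'_{jn}+{\cal C}^{T'}_{jn}T'_{jn}\Big],
\end{equation}
where the Wilson coefficients are generated by
\begin{equation}\label{kern}
\begin{aligned}
{\cal C}^S&=4(1+\rho)(w_0-w_1)-8\rho\,w_0, &\qquad {\cal C}^T&=8s\,(w_0-w_1),\\
{\cal C}^{S'}&=4(1+\rho)\,w_1, & {\cal C}^{T'}&=8s\,w_1 .
\end{aligned}
\end{equation}

A charged-lepton mass, $\eta=m_\ell^2$, multiplies the two structures
$q^\mu q^\nu$ and $q^2g^{\mu\nu}$ separately. One then restricts to $s>\eta$,
multiplies ${\cal C}^S$ and ${\cal C}^{S'}$ by $(1-\eta/s)^2(1+2\eta/s)$, and
multiplies ${\cal C}^T$ and ${\cal C}^{T'}$ by $(1-\eta/s)^2(1+\eta/2s)$. Below
we keep $\eta=0$.

\subsection{Power Counting}

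It remains to show that (\ref{main}) is ordered in $1/m_b$. We have
\[
H=\omega+K,\qquad \omega=2v\cdot k,\qquad K=\slashed k^2=k^2+\Sigma .
\]
In $u=(h-2v\cdot\kappa)-\kappa^2$ the bracket is the linear combination which
stands for $K$. Thus every term of $O_{jn}$ has at least $j+2n$ factors of $k$.
In $\Delta_{jn}$ the velocity cancels between the two terms,
\begin{equation}\label{dk}
\Delta_{jn}=\tfrac12\{\slashed k,O_{jn}\}
-\tfrac12\{\gamma_\mu,\Sym[\kappa^\mu h^ju^n]\},
\end{equation}
so that there are at least $j+2n+1$ factors.

The case $n=0$ is further suppressed. We have
$S_{00}=T_{00}=\ev1\equiv\mu_3$ and $\Delta_{00}=0$, while $S_{j0}=0$ for
$j\ge1$. Since
\begin{equation}\label{phi}
[H,\gamma_\mu]=-2\phi_\mu,\qquad \phi_\mu=F_{\mu\alpha}\gamma^\alpha ,
\end{equation}
one finds $T_{j0}=2\ev{\phi_\mu\slashed PH^{j-2}\phi^\mu}$ for $j\ge2$, which is
of order $j+2$. The lowest-order terms of $\Delta_{j0}$ all begin or end with
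$\omega$. As $\omega b=-Kb$, they too contribute only at order $j+2$.

Through order $1/m_b^N$, with $N\ge3$, we therefore need $\mu_3$ and
\begin{equation}\label{list}
\begin{array}{ll}
S_{jn},\ T_{jn} & \mbox{with } n\ge1,\ j+2n\le N,\\
S'_{jn},\ T'_{jn} & \mbox{with } n\ge1,\ j+2n\le N-1,\\
T_{j0},\ S'_{j0},\ T'_{j0}\quad & \mbox{with } 1\le j\le N-2 .
\end{array}
\end{equation}
These are $N^2+2N-5$ matrix elements in all.

A matrix element which starts at order $N$ is needed only in the static limit,
which we denote by $\simeq$. There one replaces $H$ by $\omega$ and drops every
product that begins or ends with $\omega$. The Dirac matrices are taken between
projectors $(1+\slashed v)/2$, so that $\gamma^\mu\to v^\mu$ and
$\gamma^{\lambda\mu\nu}\to v^\lambda\gamma^{\mu\nu}+$ cyclic. If
$y_1,\dots,y_r$ stand for operators $Y_i\in\{K,k_\mu\}$, counting orderings gives
\begin{equation}\label{chain}
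\Sym[h^jy_1\cdots y_r]\simeq\frac{j!}{(j+r)!}\sum_{\rm perm}\
\sum_{a_1+\dots+a_{r-1}=j}Y_1\omega^{a_1}Y_2\cdots\omega^{a_{r-1}}Y_r .
\end{equation}
These are strings of derivatives of the type used in \cite{MTU}.

\section{The Total Rate}

\subsection{The Coefficients}

The rate $\Gamma/\Gamma_0$ is the sum (\ref{main}) with each ${\cal C}$ replaced
by $C=\int ds\,{\cal C}$. We put
\[
t=M+c-s,\qquad d=M-c=\rb+h,\qquad I=\frac{M^2-c^2}{2M}+c\ln\frac cM .
\]
Then $w_0-w_1=t\sqrt\lambda/2M^2$ and $\lambda=t^2-4Mc$. The integrals over
$2\sqrt{Mc}<t<M+c$ are
\[
\int\sqrt\lambda=MI,\qquad \int t\sqrt\lambda=\frac{d^3}3,\qquad
\int\lambda^{3/2}=\frac{(M+c)d^3}4-3M^2cI .
\]
Hence the rate is generated to all orders by
\begin{equation}\label{tot}
\begin{aligned}
C^S&=\frac{2(1+\rho)d^3}{3M^2}-8\rho I, &
C^T&=\frac{(M+c)d^3}{3M^2}-4cI,\\
C^{S'}&=(1+\rho)\Big(4I-\frac{2d^3}{3M^2}\Big),\quad &
C^{T'}&=8(M+c)I-\frac{8d^3}{3M}-C^T .
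\end{aligned}
\end{equation}

The Taylor coefficients are easy to extract. With $x=d/M$ one has
\begin{align*}
\partial_hC^S&=2\rb x^2-\tfrac43(1+\rho)x^3, &
\partial_u^2C^S&=4(1+\rho)x^3/M-8\rho x^3/c,\\
\partial_hC^T&=\tfrac23Mx^4, & \partial_u^3C^T&=8x^5/c,\\
\partial_hC^{S'}&=\tfrac43(1+\rho)x^3, & \partial_u^2C^{S'}&=4(1+\rho)x^4/c,\\
\partial_hC^{T'}&=\partial_uC^T, & \partial_u^3C^{T'}&=8Mx^6/c^2 .
\end{align*}
Writing $d=\rb(1+h)+\rho h$, the binomial theorem gives
\[
(M^lx^m)_{jn}=\binom{m-l+n-1}{n}\sum_{i=0}^{\min(j,m)}\binom mi
\binom{l-n-i}{j-i}\rho^i\rb^{\,m-i}.
\]
Table~\ref{tab} lists all coefficients needed through $1/m_b^6$. It uses
\begin{align*}
f&=1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho,\\
L&=-\ln\rho-\rb-\rb^2/2-\rb^3/3-\rb^4/4 .
\end{align*}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
$\begin{array}{c|cccc}
jn & C^S_{jn} & C^T_{jn} & C^{S'}_{jn}/(1+\rho) & C^{T'}_{jn}\\ \hline
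00 & \frac23f & \frac13f & & \\
10 & & \frac23\rb^4 & \frac43\rb^3 & 2\rb^5-8\rho L\\
20 & & \frac13\rb^3(1+3\rho) & 2\rho\rb^2 & \rb^4\\
30 & & \frac43\rho^2\rb^2 & \frac43\rho\rb(2\rho-1) & \frac43\rho\rb^3\\
40 & & \frac13\rho^2\rb(5\rho-3) & \frac13\rho(3-12\rho+10\rho^2)
   & \frac13\rho\rb^2(5\rho-2)\\ \hline
01 & (\frac43-2\rho)\rb^4-8\rho L & 2\rb^5-8\rho L & 4L+\rb^4
   & 8(1+4\rho)L-8\rb^5\\
11 & -4\rho\rb^3 & 2\rb^4 & 4\rb^3 & 8L\\
21 & -8\rho^2\rb^2 & 4\rho\rb^3 & 2\rb^2(4\rho-1) & 4\rb^4\\
31 & \frac43\rho\rb(1+4\rho-10\rho^2) & \frac43\rho\rb^2(5\rho-2)
   & \frac43\rb(1-8\rho+10\rho^2) & \frac43\rb^3(5\rho-1)\\
41 & -2\rho(1-10\rho^2\rb) & 2\rho\rb(1-5\rho\rb) & & \\ \hline
02 & -2\rb^4 & 4L & 2\rb^4/\rho & 4\rb^5/\rho-20L\\
12 & -2\rb^3(1+4\rho) & 4\rb^4 & 8\rb^3 & 4\rb^5/\rho\\
22 & 2\rb^2(1-10\rho^2) & 2\rb^3(5\rho-1) & & \\ \hline
03 & -\frac43\rb^4(1+2\rho)/\rho & \frac43\rb^5/\rho & &
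\end{array}$
\caption{The complete tree-level rate through $1/m_b^6$. An empty entry belongs
to a matrix element which vanishes or is of higher order.}
\label{tab}
\end{table}

\subsection{Relations among the Matrix Elements}

Several of the matrix elements reduce exactly to the two sequences
\[
e_j=\ev{P_\mu H^jP^\mu},\qquad g_j=-\tfrac14\ev{\gamma_\mu H^j\gamma^\mu},
\qquad j\ge1 .
\]
Here $g_1=\ev\Sigma$, and by (\ref{phi}) $g_j=\ev{\phi_\mu H^{j-2}\phi^\mu}$ for
$j\ge2$. In $S_{j1}$ and $S'_{j0}$ only the orderings without an $H$ next to a
quark field survive. Using $2P_\mu b=(\slashed P+1)\gamma_\mu b$ and
$(\slashed P+1)^2=2+H+2\slashed P$, we find for $j\ge1$
\begin{equation}\label{exact}
S_{j1}=\frac{-2e_j}{(j+1)(j+2)},\qquad T_{j0}=-e_j-2g_j-g_{j+1},\qquad
S'_{j0}=-\frac{e_j+g_{j+1}}{j+1}.
\end{equation}

For low values of $j$ and $n$ it is convenient to write
\[
\Delta_{jn}=\tfrac14[\gamma_\mu,\nabla^\mu O_{jn}]
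-\tfrac12\{\gamma_\mu,R^\mu_{jn}\},\qquad
R^\mu_{jn}=\Sym[p^\mu h^ju^n]-\tfrac12\{P^\mu,O_{jn}\}.
\]
Writing out the orderings gives $R^\mu_{10}=0$, $R^\mu_{01}=\frac16J^\mu$ and
\begin{gather}
O_{01}=\Sigma,\qquad O_{11}=\tfrac12\{H,\Sigma\}+\tfrac16\nabla^2H,\qquad
O_{02}=\Sigma^2+\tfrac13\nabla^2\Sigma+\tfrac16F_{\mu\nu}F^{\mu\nu},\nonumber\\
\Delta_{10}=\tfrac12\slashed J,\qquad \Delta_{01}=\tfrac13\slashed J .
\label{low}
\end{gather}
By (\ref{exact}), $\ev{\slashed J}=-e_1-g_2$. The one-$\gamma$ part of
$\{\slashed P,\Sigma\}$ is $\slashed J$, so that $T_{01}=\ev{\slashed J}-g_1$.

Further relations hold in the static limit. For $j\ge2$ we define
\[
\cE_j=\ev{E_\mu\omega^{j-2}E^\mu},\qquad
\cS_j=\ev{E_\alpha\omega^{j-2}E_\beta\gamma^{\alpha\beta}} .
\]
From $[\omega,k_\mu]=2E_\mu$ it follows that $e_j\simeq-4\cE_j$. For $j\ge1$ the
only surviving term of $O_{j1}$ is proportional to $k_\mu\omega^jk^\mu$, so that
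$T_{j1}\simeq S_{j1}$.

In $\Delta_{j-1,1}$ we split $K=k^2+\Sigma$. In the part without $\Sigma$ we may
put $\gamma_\mu\to v_\mu$. The first term of (\ref{dk}) then drops out and the
second gives $-\frac12S_{j1}$. In the part with $\Sigma$, the first term of
(\ref{dk}) is $Z/j$, where
\[
Z=\Sigma\,\omega^{j-2}\slashed E-\slashed E\,\omega^{j-2}\Sigma .
\]
The one-$\gamma$ and three-$\gamma$ parts of $Z$ have the matrix elements
$2\cE_j$ and $2\cS_j$. The second term of (\ref{dk}) is $-2/[j(j+1)]$ times the
three-$\gamma$ part of $Z$.

Finally, the three-$\gamma$ part of $\Delta_{j0}$ arises when one of its $j$
factors $H$ is replaced by $\Sigma$. It is therefore $j$ times that of
$\Delta_{j-1,1}$. Altogether,
\begin{align}
S'_{j-1,1},\ T'_{j-1,1}&\simeq\Big(\frac2j-\frac4{(j+1)(j+2)}\Big)\cE_j
\pm\frac{2(j-1)}{j(j+1)}\,\cS_j,\nonumber\\
T'_{j0}&\simeq\frac4{j+1}\big[\cE_j-(j-1)\cS_j\big]. \label{stat}
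\end{align}

\subsection{Comparison with the Known Orders}

In our notation the parameters of \cite{MV,FMV} are $\mu_3$ and
\begin{gather*}
\mu_G^2=\ev\Sigma,\quad \tilde\rho_D^3=-\tfrac14\ev{\nabla^2P^2},\quad
r_E^4=\cE_2,\quad s_E^4=\cS_2,\\
r_G^4=\ev{F_{\mu\nu}F^{\mu\nu}},\quad
s_B^4=\ev{F_{\mu\alpha}F^\mu{}_\beta\gamma^{\alpha\beta}},\quad
s_{qB}^4=2\ev{\nabla^2\Sigma}.
\end{gather*}
Thus $e_1=2\tilde\rho_D^3-\frac14s_{qB}^4$ and $g_2=r_G^4+s_B^4$. The remaining
matrix elements follow from (\ref{low}). Up to fifth-order terms they are
\begin{align*}
T_{11}&=(2r_E^4-r_G^4)-\big(\tfrac13e_1+\tfrac16s_{qB}^4\big),\\
S_{02},\ T_{02}&=-\tfrac13r_G^4\mp\big(s_B^4-\tfrac16s_{qB}^4\big),
\end{align*}
where the two brackets in $T_{11}$ come from the two terms of $O_{11}$. With
(\ref{exact}) and (\ref{stat}), Table~\ref{tab} then gives through fourth order
\begin{align}
\frac\Gamma{\Gamma_0}={}&f\mu_3-2\rb^4\mu_G^2
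-\big(8L+\tfrac{16}3\rb^4\big)\tilde\rho_D^3
+\big(\tfrac{16}3L+\tfrac43\rb^3(7+5\rho)\big)r_E^4\nonumber\\
&-\big(\tfrac{16}3L+4\rb^3\big)r_G^4+\tfrac83(\rho\rb^3-L)s_E^4
-\tfrac23\rb^3(1+5\rho)s_B^4+\tfrac13L\,s_{qB}^4 .
\end{align}
All eight coefficient functions agree with eq.~(A.15) of \cite{FMV}.

At fifth order we compare the $1/\rho$ term, whose residue is
$2S'_{02}+4T'_{02}$. Expanding the commutators, one verifies
\begin{align*}
R^\mu_{02}={}&\tfrac16[\Sigma,\nabla^\mu\Sigma]
+\tfrac16\nabla_\nu\{\Sigma,F^{\nu\mu}\}\\
&+\tfrac1{30}\big(\nabla^2J^\mu+2[F^{\mu\nu},J_\nu]
-\nabla_\nu[F^{\nu\alpha},F_\alpha{}^\mu]\big).
\end{align*}
With the Bianchi identity this leads to
\begin{align}
\Delta_{02}={}&\gamma^\mu\Big(\tfrac2{15}\nabla^2J_\mu
+\tfrac4{15}[F_{\mu\nu},J^\nu]
+\tfrac1{30}\nabla_\nu[F^{\nu\alpha},F_{\alpha\mu}]\Big)\nonumber\\
&+\tfrac1{12}\gamma^{\lambda\mu\nu}\Big(2\{J_\lambda,F_{\mu\nu}\}
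+\{F_{\alpha\lambda},\nabla^\alpha F_{\mu\nu}\}\Big).
\end{align}
In terms of the parameters $X_i\equiv X_i^5$ of \cite{MMV}, the two lines have
the static matrix elements $\frac1{90}(-24X_2+78X_3-12X_4)$ and
$-\frac16(2X_7-4X_8+X_9+X_{10})$. The residue is therefore
\[
\tfrac1{15}\big(-24X_2+78X_3-12X_4+10X_7-20X_8+5X_9+5X_{10}\big).
\]
The bracket is the combination found in eq.~(25) of \cite{MMV}.

\subsection{An Application: The Order $1/m_b^6$}

Thirteen entries of Table~\ref{tab} start at sixth order. Six of them have
$j+2n=6$ or, in the primed families, $j+2n=5$, with $n\ge2$. For the other seven,
(\ref{exact}) and (\ref{stat}) give
\begin{gather*}
S_{41}\simeq T_{41}\simeq\tfrac4{15}\cE_4,\qquad T_{40}\simeq4\cE_4-2g_4,\qquad
S'_{40}\simeq\tfrac45\cE_4,\\
T'_{40}\simeq\tfrac45(\cE_4-3\cS_4),\qquad
S'_{31},\ T'_{31}\simeq\tfrac{11}{30}\cE_4\pm\tfrac3{10}\cS_4 .
\end{gather*}
Restoring the mass, the thirteen terms add up to
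\begin{align}
\frac{m_b^6\,\Gamma^{(6)}}{\Gamma_0}={}&
\tfrac2{15}\rho\rb\,(2-85\rho+135\rho^2)\,\cE_4
+\tfrac25\rb\,(2-10\rho-\rho^2+15\rho^3)\,\cS_4\nonumber\\
&+\tfrac23\rho^2\rb\,(3-5\rho)\,g_4
+2\rb^2(1-10\rho^2)\,S_{22}+2\rb^3(5\rho-1)\,T_{22}\nonumber\\
&+8(1+\rho)\rb^3S'_{12}+\frac{4\rb^4}{3\rho}
\big[3\rb\,T'_{12}+\rb\,T_{03}-(1+2\rho)S_{03}\big]. \label{six}
\end{align}
This is to be added to the other entries of the table. As in \cite{MV}, their
matrix elements are those of full QCD and are not re-expanded. The rate is then
complete up to terms of order $1/m_b^7$.

The operators in (\ref{six}) are explicit strings of derivatives, obtained from
(\ref{dk}) and (\ref{chain}). For example,
\begin{align*}
O_{22}\simeq{}&\tfrac16K\omega^2K-\tfrac1{15}\sum_{a+a'=2}\big(
K\omega^ak_\mu\omega^{a'}k^\mu+k_\mu\omega^aK\omega^{a'}k^\mu
+k_\mu\omega^ak^\mu\omega^{a'}K\big)\\
&+\tfrac1{45}\big(g^{\mu\nu}g^{\alpha\beta}+g^{\mu\alpha}g^{\nu\beta}
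+g^{\mu\beta}g^{\nu\alpha}\big)\sum_{a+a'+a''=2}
k_\mu\omega^ak_\nu\omega^{a'}k_\alpha\omega^{a''}k_\beta .
\end{align*}
Moreover, $e^{\tau\slashed Q^2}=\Sym[e^{\tau((p-q)^2+u)}]$. A Gaussian
integration over $q$ shows that the $O_{0n}/n!$ are the diagonal heat-kernel
coefficients of $\slashed P^2$. The field-strength form of $O_{03}$ may thus be
taken from \cite{Gilkey}.

Part of the new order can be tested independently for $m_c\to m_b$. By
(\ref{exact}) and (\ref{six}), the terms of the table linear in $\rb$ add up to
\[
\rb\,\big(\tfrac{104}{15}\cE_4+\tfrac{12}5\cS_4-2g_4\big).
\]
Since $g_4$ contains $2\cE_4$, the spin-independent chromoelectric part is
$\frac{44}{15}\rb\,\cE_4$.

In this limit the same term must come from $P$-wave final states. For a state
with excitation energy $\epsilon$ let
$\vec\xi=\langle n|\vec k|B\rangle/\epsilon$, so that
$\cE_4=4\sum_n\epsilon^6|\vec\xi|^2$. In the dipole approximation the vector and
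axial currents are $V^0=\vec q\cdot\vec\xi$, $\vec V=-\epsilon\vec\xi$,
$A^0=\vec\sigma\cdot\vec V$ and $\vec A=\vec\sigma V^0$. We contract with the
lepton tensor and integrate over $|\vec q\,|<q_0=\rb/2-\epsilon$. The
spin-independent part of the result is
\[
\Gamma_n/\Gamma_0=16\,|\vec\xi|^2q_0^5
\big(\tfrac{16}{105}q_0^2+\tfrac4{15}q_0\epsilon+\tfrac25\epsilon^2\big).
\]
Its term linear in $\rb$ is $\frac{176}{15}\rb\,\epsilon^6|\vec\xi|^2$, as
required.

\section{Consequences for All Orders}

\subsection{The Dependence on the Charm Mass}

The coefficients are known to develop a logarithm of $m_c$ at third order and
inverse powers of $m_c$ from fifth order on \cite{IC}. These terms can now be
given completely. In (\ref{tot}) they can arise only from $\ln c$. The factors
multiplying $\ln c$ in $C^S$, $C^T$, $C^{S'}$ and $C^{T'}$ are, respectively,
\[
-8\rho c,\qquad -4c^2,\qquad 4(1+\rho)c,\qquad 8(\rb+h)c+20c^2 .
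\]

These factors are at most quadratic in $h$ and $u$, so all logarithms already
appear in Table~\ref{tab}. By (\ref{low}) the $\rho\ln\rho$ terms cancel. To all
orders in $1/m_b$, the logarithmic term of $\Gamma/\Gamma_0$ is therefore
\begin{equation}\label{log}
-\Big[12\rho^2\mu_3+4\big(\ev{\slashed J}+T_{02}+2T'_{11}-5T'_{02}\big)\Big]
\ln\rho .
\end{equation}

The poles follow from $(c\ln c)_{0n}=\rho^{1-n}/[n(n-1)]$ for $n\ge2$ and
$(c^2\ln c)_{0n}=-2\rho^{2-n}/[n(n-1)(n-2)]$ for $n\ge3$. For each $n\ge2$ the
complete coefficient of $\rho^{1-n}$ in $\Gamma/\Gamma_0$ is
\begin{multline}\label{poles}
\frac4{n(n-1)}\Big\{S'_{0n}+2T'_{0n}+2T'_{1n}\\
+\frac{2T_{0,n+1}+(n-1)(S'_{0,n+1}-2S_{0,n+1})-2(n+4)T'_{0,n+1}}{n+1}\Big\}.
\end{multline}
Its first two terms give the whole series $1/(m_b^3m_c^{2n-2})$, whose first
member was calculated in \cite{IC}. The other five are the only further
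operators which multiply this power of $m_c$. Apart from (\ref{log}) and
(\ref{poles}), the rate is at every order a polynomial in $\rho$ of degree at
most four.

\subsection{The Parameters Visible in the $q^2$ Spectrum}

We write $\lambda=(s_+-s)(s_--s)$ with $s_\pm=(\sqrt M\pm\sqrt c)^2$. Each
function in (\ref{kern}) is $\sqrt\lambda$ times a polynomial in $s$ of degree at
most two. A derivative with respect to $h$ or $u$ adds at most one inverse power
of each of $s_\pm-s$, and it does not increase the growth at large $s$. By
(\ref{list}), at most $N-1$ derivatives occur through order $N\ge3$. The spectrum
thus has the form
\begin{equation}
\frac{d\Gamma}{ds}=\sqrt\lambda\,\Big[\alpha_0+\alpha_1s+\alpha_2s^2
+\sum_{r=1}^{N-1}\Big(\frac{\beta_r^+}{(s_+-s)^r}
+\frac{\beta_r^-}{(s_--s)^r}\Big)\Big],
\end{equation}
where $\lambda$ and $s_\pm$ are now taken at $M=1$, $c=\rho$.

Only $S_{N-2,1}$ and $T_{N-2,1}$ come with $N-1$ derivatives, and these two are
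equal at order $N$. Hence $\beta^+_{N-1}$ and $\beta^-_{N-1}$ are proportional to
the same matrix element. At fixed quark masses the tree-level spectrum through
$1/m_b^N$, including all its moments with a $q^2$ cut, therefore depends on at
most $2N$ combinations of hadronic parameters.

For $N=4$ this bound equals the number of parameters in \cite{FMV}. For $N=5$ it
shows that at most 10 combinations of the 18 parameters of \cite{MMV} can be
separated by these observables at tree level. For $N=6$ the bound is 12.

\section{Concluding Remarks}

Equations (\ref{main}), (\ref{kern}) and (\ref{tot}) give the tree-level
$1/m_b$ expansion of the $q^2$ spectrum and of the total rate to all orders. Any
order may be written down without constructing an operator basis or a trace
formula. The result reproduces the published rate through fourth order and its
$1/\rho$ term at fifth order, and Table~\ref{tab} extends it to sixth order.

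The functions (\ref{tot}) are analytic for $|u|<\rho$ and $|h|+|u|<1$. The Wilson
coefficients of the rate thus grow at most geometrically with the order. A
factorial divergence of the tree-level series can only come from the matrix
elements.

The operators (\ref{list}) suffice at each order, but we do not claim that they
are linearly independent. We have not estimated their matrix elements, so we
make no statement about a numerical shift of $V_{cb}$. Equation (\ref{key})
applies equally to observables with a cut on the lepton energy, but we have not
evaluated those integrals. Radiative corrections and violations of quark-hadron
duality lie outside the present calculation.

\end{document}
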